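\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\cl}[1]{\overline{[#1]}}

\title{A short proof of Thomassé's conjecture on cycle reversions\\ in infinite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellis, Joó and Soukup proved Thomassé's conjecture that a transfinite sequence of reversions of directed cycles can bring the dichromatic number of any digraph down to at most two. We give a short proof, in which no edge is reversed more than twice: we cut the digraph greedily into countable pieces and orient these by compactness. With one induction on the size of the digraph we also recover the rest of their result, namely that the final orientation can be chosen scattered, with finite local edge-connectivities in its strong components. We use neither elementary submodels nor the infinite Menger theorem.
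\end{abstract}

\section{Introduction}

Reversing a directed cycle is a mild operation, as it preserves all degrees and all strong components. Nevertheless, by repeating it one can make any digraph nearly acyclic, in the sense of the following parameter of Neumann-Lara \cite{NL}.

\begin{defn}
The \textbf{dichromatic number} $\chi(D)$ of a digraph $D$ is the least number of classes in a partition of its vertices such that no class spans a directed cycle.
\end{defn}

\begin{conj}[S. Thomassé, see \cite{ES}]\label{conj}
Every digraph, finite or infinite, can be turned into one of dichromatic number at most two by a sequence of cycle reversions in which no edge takes part infinitely often.
\end{conj}

Finite tournaments were treated by Guiduli, Gyárfás, Thomassé and Weidl \cite{GGTW}. Charbit derived the conjecture for all finite digraphs from the next criterion, whose proof we recall in Section~\ref{sec:tools}.

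\begin{thm}[P. Charbit \cite{Ch}, see also \cite{CT}]\label{charbit}
Let the vertices of a digraph $D$ be linearly ordered. If no directed cycle has more backward than forward edges, then $\chi(D)\le 2$.
\end{thm}

In a finite digraph one simply reverses offending cycles until none is left; every step gains forward edges. Ellis and D.~T.~Soukup \cite{ES} settled the conjecture for infinite tournaments, and Ellis, Joó and Soukup proved it in general.

\begin{thm}[{\cite[Theorem 1.8 and Corollary 3.12]{EJS}}]\label{main}
Every digraph can be turned into a digraph $D^*$ with $\chi(D^*)\le2$ by a sequence of cycle reversions that uses each edge at most twice.
\end{thm}

They also controlled the connectivity of the result. A digraph is \textbf{scattered} if no further sequence of cycle reversions can split any of its strong components.

\begin{thm}[{\cite[Sections 1 and 7]{EJS}}]\label{full}
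In Theorem~\ref{main} one can require in addition that $D^*$ is scattered and that all local edge-connectivities within its strong components are finite.
\end{thm}

The proof in \cite{EJS} works with nested chains of elementary submodels. It also needs the Aharoni--Berger theorem \cite{AB}, a rearrangement theorem for reversion sequences, and a lemma that reroutes such sequences around edges handled earlier. Our purpose is to prove both theorems without these tools. Apart from textbook facts such as Tychonoff's theorem and Zorn's lemma, the paper is self-contained.

For Theorem~\ref{main} we remove countable pieces from $D$ one after another, each of which can imitate the paths that remain after its removal. Given finitely many of the pieces, we orient them \emph{from the last to the first}, and compactness does the rest. There is no induction on cardinality here. For Theorem~\ref{full} we do use such an induction. The new point is that a single linear order, fixed in advance, tells each piece in which direction to break its connections, so the pieces can be treated independently.

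Several ingredients are borrowed. The closure $\cl{D}$ below and Lemma~\ref{limit} come from \cite[Section 3]{EJS}. Lemma~\ref{exchange} combines the classical cancelling of negative cycles with the path replacement of \cite[Proposition 5.2]{EJS}. The chain in Section~\ref{sec:key} is a hand-made substitute for the chains of elementary submodels in \cite{LS,EJS}. The order used there is an infinite analogue of the rankings of Schulze \cite{Sch} and of Bubboloni and Gori \cite{BG}; a related order for tournaments appears in \cite{ES}.

Section~\ref{sec:not} fixes the notation and Section~\ref{sec:tools} contains the tools common to both proofs. Theorem~\ref{main} is proved in Section~\ref{sec:conj}, and a reader interested only in Conjecture~\ref{conj} may stop there. Sections~\ref{sec:key} and~\ref{sec:full}, which do not depend on Section~\ref{sec:conj}, prove Theorem~\ref{full}. We close with an open problem.

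\section{Notation}\label{sec:not}

\subsection*{Digraphs}
We identify a digraph $D$ with its set of edges and write $V(D)$ for the set of their ends. Parallel edges are allowed and loops are not. Paths and cycles are finite and directed. We write $D+R$ for the union of two digraphs when their edges are regarded as different, even if they have the same ends. A \textbf{reorientation} $D'$ of $D$ arises by reversing some edges. Edges keep their identity when reversed, and for $F\subseteq D$ we let $D'(F)$ be the set $F$ oriented as in $D'$.

For distinct vertices $u,v$, the \textbf{local edge-connectivity} $\lambda(u,v;D)$ is the largest size of a family of edge-disjoint $u\to v$ paths. The union of an inclusion-maximal family meets every $u\to v$ path. It follows that $\lambda(u,v;D)$ is attained by an inclusion-maximal family. It also follows that, for an infinite cardinal $\mu$, we have $\lambda(u,v;D)\ge\mu$ if and only if some $u\to v$ path survives the deletion of any fewer than $\mu$ edges. This gives:

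\begin{obs}\label{trans}
If $v_0,\dots,v_n$ are distinct and $\lambda(v_i,v_{i+1};D)\ge\mu\ge\aleph_0$ for all $i<n$, then $\lambda(v_0,v_n;D)\ge\mu$.
\end{obs}

\subsection*{Cycle reversions}
A \textbf{reversion sequence} for $D$ is a well-ordered sequence $\langle C_\xi:\xi<\gamma\rangle$ of cycles with two properties. Every edge occurs, in either direction, only finitely often; and $C_\xi$ is a cycle of the digraph obtained from $D$ by reversing the edges that occur an odd number of times before $\xi$. The result $D^*$ of the sequence is obtained by reversing the edges that occur an odd number of times in total. We call such a $D^*$ \textbf{reachable} from $D$, and \textbf{2-reachable} if the sequence can be chosen to use each edge at most twice.

\begin{obs}\label{basic}
(a) If $D^*$ is reachable from $D$ and contains a $u\to v$ path, then so does $D$.

(b) If $D$ is partitioned into digraphs $D_i$ and each $D_i^*$ is 2-reachable from $D_i$, then $\bigcup_i D_i^*$ is 2-reachable from $D$.
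\end{obs}
\begin{proof}
For (a), no edge of $D$ leaves the set of vertices that $u$ can reach. By induction on $\xi$, no $C_\xi$ crosses the boundary of this set, so no edge leaves it in $D^*$ either. For (b), concatenate the sequences.
\end{proof}

\section{Local reachability and negative cycles}\label{sec:tools}

The reorientations of $D$ form a product of two-point spaces, hence a compact space. Let $[D]$ be the set of results of \emph{finite} reversion sequences for $D$, and let $\cl{D}$ be its closure. Thus $D^*\in\cl{D}$ means that on each finite set of edges $D^*$ agrees with some member of $[D]$. In \cite{EJS} such a $D^*$ is called locally reachable.

A finite digraph is \textbf{balanced} if each vertex has equal indegree and outdegree, in which case it is a union of edge-disjoint cycles. Reversing a cycle inside a finite edge set preserves the outdegrees in that set. Hence any two members of $[D]$ differ on a finite balanced set, and one can pass from either to the other by reversing finitely many edge-disjoint cycles.

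\begin{lem}[{\cite[Claim 3.9]{EJS}}]\label{limit}
If $D$ is countable, then every $D^*\in\cl{D}$ is 2-reachable from $D$.
\end{lem}
\begin{proof}
List the edges as $e_0,e_1,\dots$ and put $D_0:=D$. Choose $D_{n+1}\in[D]$ that agrees with $D^*$ on $e_0,\dots,e_n$ and on the finitely many edges on which $D_0,\dots,D_n$ do not all agree. Pass from $D_n$ to $D_{n+1}$ by reversing finitely many edge-disjoint cycles. An edge first reversed in this step is oriented as in $D^*$ from $D_{n+2}$ on. So each edge is used at most twice, and the result is $D^*$.
\end{proof}

We will put integer \textbf{weights} $w$ on edges, with the rule that reversing an edge changes the sign of its weight. A cycle is \textbf{negative} if its total weight is negative. A linear order on the vertices defines the \textbf{standard weights}: $+1$ for forward and $-1$ for backward edges.

Suppose that $R$ is finite and has no negative cycle. For any vertex $v$, let $p(v)$ be the least weight of a walk in $R$ that ends at $v$, the trivial walk included. This \textbf{potential} satisfies
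\begin{equation}\label{pot}
w(e)+p(u)-p(v)\ge0\qquad\text{for every edge $e$ of $R$ from $u$ to $v$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{charbit}]
By compactness we may assume that $D$ is finite. It has no negative cycle for the standard weights, so it has a potential $p$. Colour each vertex by the parity of $p$. Along a monochromatic edge the change of $p$ is even and at most the weight of the edge. So $p$ does not increase, and it decreases if the edge is backward. Every cycle has a backward edge, hence no cycle is monochromatic.
\end{proof}

We say that $D$ \textbf{absorbs} a digraph $R$ if $\lambda(u,v;D)$ is infinite whenever $u,v\in V(D)$ are distinct and $R$ contains a $u\to v$ path. The next lemma extends Charbit's argument to the situation where $R$ is added to $D$ but may not be changed.

\begin{lem}\label{exchange}
Let $D$ and $R$ be weighted digraphs such that $D$ absorbs $R$ and $R$ has no negative cycle. Then there is a $D^*\in\cl{D}$ such that $D^*+R$ has no negative cycle.
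\end{lem}
\begin{proof}
By compactness it suffices to find, for finite $F\subseteq D$ and $R_0\subseteq R$, some $D'\in[D]$ such that $D'(F)+R_0$ has no negative cycle. Let $p$ be a potential of $R_0$, and add $p(u)-p(v)$ to the weight of every edge from $u$ to $v$. This preserves the sign rule and the weights of all cycles. By \eqref{pot}, the edges of $R_0$ now have non-negative weights. Choose $D'\in[D]$ for which the total weight of $D'(F)$ is largest.

Suppose that $C$ is a negative cycle of $D'(F)+R_0$. Then $C\cap D'(F)$ has negative weight, and in particular it is non-empty. The rest of $C$ consists of paths in $R_0$, each joining two distinct vertices of $D$. Since $D$ absorbs $R$ and $D'$ differs from $D$ in finitely many edges, we can replace these paths by paths in $D'$ with the same ends, edge-disjoint from each other and from $F$. We obtain a finite balanced subdigraph of $D'$ that meets $F$ exactly in $C\cap D'(F)$. Reversing it gives a member of $[D]$ in which $F$ has larger weight, a contradiction.
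\end{proof}

\section{Proof of the conjecture}\label{sec:conj}

\begin{lem}\label{piece}
Every non-empty digraph $H$ has a non-empty countable subdigraph $S$ that absorbs $H\setminus S$.
\end{lem}
\begin{proof}
For distinct $u,v\in V(H)$ fix a family $\mathcal P_{uv}$ of $\min\{\lambda(u,v;H),\aleph_0\}$ edge-disjoint $u\to v$ paths. Start with one edge. In each of $\omega$ rounds, add the paths of $\mathcal P_{uv}$ for all distinct $u,v$ present so far. The union $S$ is countable. If $u,v\in V(S)$ are distinct and $H\setminus S$ contains a $u\to v$ path, then this path can be added to $\mathcal P_{uv}$. So $\mathcal P_{uv}$, whose paths lie in $S$, is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Order $V(D)$ linearly and use the standard weights. Apply Lemma~\ref{piece} transfinitely, always to the edges not yet taken, until none is left. This partitions $D$ into countable digraphs $S_\alpha$ $(\alpha<\gamma)$ such that $S_\alpha$ absorbs $\bigcup_{\beta>\alpha}S_\beta$.

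Consider the compact space $X:=\prod_{\alpha<\gamma}\cl{S_\alpha}$. For a finite $I\subseteq\gamma$, let $X_I$ be the closed set of those $(S_\alpha^*)_{\alpha<\gamma}\in X$ for which $\bigcup_{\alpha\in I}S^*_\alpha$ has no negative cycle. To see that $X_I\neq\varnothing$, choose $S_\alpha^*$ for $\alpha\in I$ in decreasing order of $\alpha$. When we arrive at $\alpha$, the union $R$ of the pieces already chosen has no negative cycle. By Lemma~\ref{limit} and Observation~\ref{basic}, whenever $R$ has a $u\to v$ path, so does $\bigcup_{\beta>\alpha}S_\beta$. Hence $S_\alpha$ absorbs $R$, and Lemma~\ref{exchange} provides $S_\alpha^*\in\cl{S_\alpha}$ such that $S_\alpha^*+R$ has no negative cycle.

Since $X_{I\cup J}\subseteq X_I\cap X_J$, some point $(S_\alpha^*)_{\alpha<\gamma}$ lies in every $X_I$. A cycle meets only finitely many pieces, so $D^*:=\bigcup_{\alpha<\gamma}S_\alpha^*$ has no negative cycle, and $\chi(D^*)\le2$ by Theorem~\ref{charbit}. Finally, $D^*$ is 2-reachable from $D$ by Lemma~\ref{limit} and Observation~\ref{basic}(b).
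\end{proof}

\section{The key lemma for scattering}\label{sec:key}

For Theorem~\ref{full} we want a partition in which no cycle of the final orientation meets two pieces. The pieces receive their instructions in the form of auxiliary edges.

\begin{defn}
Let $\kappa$ be an infinite cardinal. We call $(D,A)$ a \textbf{$\kappa$-pair} if $D$ is a digraph with at most $\kappa$ edges, $A$ is an acyclic digraph, and $\lambda(u,v;D)=\kappa$ for every edge $u\to v$ of $A$. A digraph $D'$ \textbf{respects} $A$ if no cycle of $D'+A$ contains an edge of $A$.
\end{defn}

By Observation~\ref{basic}(a), if $D'$ respects $A$, then so does every digraph reachable from $D'$.

\begin{lem}\label{key}
Let $(D,A)$ be a $\kappa$-pair with $\kappa$ uncountable, and put $\mu_\alpha:=|\alpha|+\aleph_0$. There are $\mu_\alpha$-pairs $(L_\alpha,A_\alpha)$ for $\alpha<\kappa$ such that the (possibly empty) layers $L_\alpha$ partition $D$ and the following holds. If each $L_\alpha^*$ is reachable from $L_\alpha$ and respects $A_\alpha$, then every cycle of $\bigl(\bigcup_{\alpha<\kappa}L_\alpha^*\bigr)+A$ lies in a single $L_\alpha^*$.
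\end{lem}
\begin{proof}
We may assume $D\ne\varnothing$. Write $\lambda(u,v)$ for $\lambda(u,v;D)$.

\medskip\noindent\emph{The order.}
Let $B$ have an edge $u\to v$ whenever $\lambda(u,v)$ is infinite and larger than $\lambda(v,u)$. Then $A+B$ is acyclic. Indeed, a cycle would contain an edge of $B$; take one, $u\to v$, with $\lambda(u,v)$ least. Every edge $x\to y$ of the cycle satisfies $\lambda(x,y)\ge\lambda(u,v)$, because edges of $A$ have the largest possible value $\kappa$. Observation~\ref{trans} now gives $\lambda(v,u)\ge\lambda(u,v)$, a contradiction.

Fix a linear order $<$ on $V(D)$ in which all edges of $A+B$ are forward. Then
\begin{equation}\label{order}
\text{if $v<u$ and $\lambda(u,v)$ is infinite, then $\lambda(v,u)\ge\lambda(u,v)$.}
\end{equation}

\noindent\emph{The layers.}
List the edges of $D$ as $e_\alpha$ $(\alpha<\kappa)$, with repetitions allowed. For distinct $u,v$ fix an inclusion-maximal family $\{P^{uv}_\xi:\xi<\lambda(u,v)\}$ of edge-disjoint $u\to v$ paths. We build an increasing chain of subdigraphs $H_\alpha$ $(\alpha<\kappa)$ with $|H_\alpha|\le\mu_\alpha$, starting from $H_0:=\varnothing$ and taking unions at limits. To get $H_{\alpha+1}$, start with $H_\alpha\cup\{e_\alpha\}$. In each of $\omega$ rounds, for all distinct vertices $u,v$ present so far,
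\begin{enumerate}
\item[(i)] add $P^{uv}_\xi$ for all $\xi<\min\{\lambda(u,v),\alpha+\omega\}$;
\item[(ii)] if $\lambda(u,v)>\mu_\alpha$, add $\mu_\alpha$ of the paths $P^{uv}_\xi$ that have no edge in $H_\alpha$.
\end{enumerate}
Step (ii) is possible because $H_\alpha$ meets at most $\mu_\alpha$ of these paths, and each round adds at most $\mu_\alpha$ edges. Put $V_\alpha:=V(H_\alpha)$ and
\[
L_\alpha:=H_{\alpha+1}\setminus H_\alpha,\qquad
A_\alpha:=\{u\to v:\ u,v\in V_{\alpha+1},\ u<v,\ \lambda(u,v)>\mu_\alpha\}.
\]
The layers partition $D$, and $(L_\alpha,A_\alpha)$ is a $\mu_\alpha$-pair by (ii). Moreover,
\begin{equation}\label{heavy}
\text{if $u,v\in V_\alpha$ are distinct and $L_\alpha$ has a $u\to v$ path, then $\lambda(u,v)>\mu_\alpha$.}
\end{equation}
To see this, suppose that $\lambda(u,v)\le\mu_\alpha$. Whether $\alpha$ is a successor or a limit, for each $\xi<\lambda(u,v)$ there is a $\beta<\alpha$ with $u,v\in V_{\beta+1}$ and $\xi<\beta+\omega$. By (i) the whole maximal family lies in $H_\alpha$, so no $u\to v$ path avoids $H_\alpha$.

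\medskip\noindent\emph{The cycles.}
Let the $L_\alpha^*$ be as in the statement and let $D^*$ be their union.

\begin{claim}\label{paths}
Let $u,v\in V_\alpha$ be distinct, and let $P$ be a $u\to v$ path in $D^*+A$ with no edge in $\bigcup_{\beta<\alpha}L_\beta^*$. Then $u<v$ and $\lambda(u,v)>\mu_\alpha$.
\end{claim}
\begin{proof}
We use induction on the length of $P$, for all $\alpha$ at once. If $P\subseteq A$, then $u<v$, and $\lambda(u,v)=\kappa$ by Observation~\ref{trans}. Otherwise increase $\alpha$ to the least index of a layer met by $P$. This keeps the hypotheses and can only strengthen the conclusion.

The maximal subpaths of $P\setminus L_\alpha^*$ are shorter than $P$, and their ends lie in $V_{\alpha+1}$. Apply the induction hypothesis to them with $\alpha+1$. As $\mu_{\alpha+1}=\mu_\alpha$, each can be replaced by an edge of $A_\alpha$, which gives a $u\to v$ path $P'$ in $L_\alpha^*+A_\alpha$. For every edge $x\to y$ of $P'$ there is an $x\to y$ path in $L_\alpha$, by Observation~\ref{basic}(a) or by (ii). Hence $\lambda(u,v)>\mu_\alpha$ by \eqref{heavy}. If $v<u$, then \eqref{order} shows that $v\to u$ is an edge of $A_\alpha$. This edge closes $P'$ to a cycle, although $L_\alpha^*$ respects $A_\alpha$. Therefore $u<v$.
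\end{proof}

Now let $C$ be a cycle of $D^*+A$. Since $A$ is acyclic, there is a least $\alpha$ such that $C$ has an edge in $L_\alpha^*$. By Claim~\ref{paths} for $\alpha+1$, each maximal subpath of $C\setminus L_\alpha^*$ can be replaced by an edge of $A_\alpha$. As $L_\alpha^*$ respects $A_\alpha$, there is no such subpath, that is, $C\subseteq L_\alpha^*$.
\end{proof}

\section{Proof of the stronger theorem}\label{sec:full}

Fix any linear order on the vertices, unrelated to the order in the last proof. Call a digraph \textbf{good} if it has no negative cycle for the resulting standard weights, it is scattered, and all local edge-connectivities within its strong components are finite. By Theorem~\ref{charbit}, Theorem~\ref{full} follows from the case $A=\varnothing$ of the next statement.

\begin{prop}\label{ind}
For every $\kappa$-pair $(D,A)$ there is a good digraph $D^*$ that is 2-reachable from $D$ and respects $A$.
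\end{prop}
\begin{proof}
We use induction on $\kappa$.

\medskip\noindent\emph{The countable case.}
As in topological dynamics, we pass to a minimal invariant set. Call a set $Y$ of reorientations of $D$ \textbf{invariant} if it is non-empty and closed, and reversing a cycle in a member always gives a member. If $D'\in Y$, then $Y$ contains $\cl{D'}$. It also contains every digraph reachable from $D'$, by induction along the sequence, with closedness used at limits. The set $\cl{D}$ is invariant, since a cycle of a member is also a cycle of all sufficiently close members of $[D]$.

We first note that
\begin{equation}\label{resp}
\text{for every $\aleph_0$-pair $(D',A')$, some member of $\cl{D'}$ respects $A'$.}
\end{equation}
Indeed, $D'$ absorbs $A'$ by Observation~\ref{trans}, so Lemma~\ref{exchange} applies with weight $0$ on $D'$ and weight $-1$ on $A'$.

Respecting $A$ is a closed condition, as any failure is witnessed by finitely many edges. Thus the members of $\cl{D}$ that respect $A$ form an invariant set. By Zorn's lemma and compactness it has a minimal invariant subset $Y$. For any $u,v$, the members of $Y$ without a $u\to v$ path form a closed set that is preserved by cycle reversions. So either all members of $Y$ have a $u\to v$ path or none has. In particular, they all have the same strong components.

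Apply Lemma~\ref{exchange} to a member of $Y$, with the standard weights and $R=\varnothing$, to get $D^*\in Y$ without negative cycles. It respects $A$, and it is 2-reachable from $D$ by Lemma~\ref{limit}. It is scattered because everything reachable from it lies in $Y$. If $\lambda(u,v;D^*)$ is infinite, apply \eqref{resp} to $D^*$ and the single edge $u\to v$. Some member of $Y$ then has no $v\to u$ path, so neither has $D^*$. Hence $D^*$ is good.

\medskip\noindent\emph{The uncountable case.}
Take the pairs $(L_\alpha,A_\alpha)$ from Lemma~\ref{key}. Since $\mu_\alpha<\kappa$, there are good digraphs $L_\alpha^*$ that are 2-reachable from $L_\alpha$ and respect $A_\alpha$. Their union $D^*$ is 2-reachable from $D$. Every cycle of $D^*+A$ lies in a single $L_\alpha^*$, so $D^*$ respects $A$ and has no negative cycle.

To see that $D^*$ is scattered, let $\langle C_\xi:\xi<\gamma\rangle$ be a reversion sequence for $D^*$. By induction, each $C_\xi$ lies in one layer. Indeed, if the earlier cycles do, then just before step $\xi$ the orientation of the $\alpha$th layer is reachable from $L_\alpha^*$. It is therefore reachable from $L_\alpha$ and respects $A_\alpha$, so Lemma~\ref{key} applies again. Thus the sequence acts on the layers separately, and it splits no strong component of any $L_\alpha^*$. Two vertices in one strong component of $D^*$ are joined by a path whose edges all lie on cycles, and hence inside strong components of layers. So the two vertices remain in one strong component.

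Finally, suppose that $D^*$ contains a $v\to u$ path $Q$ and infinitely many edge-disjoint $u\to v$ paths. Cut each of the latter at its first vertex in $V(Q)\setminus\{u\}$. Infinitely many of the truncated paths end at the same vertex $x$, and each of these forms a cycle with the part of $Q$ from $x$ to $u$. These cycles share an edge, so they all lie in the same $L_\alpha^*$. Then $u$ and $x$ belong to one strong component of $L_\alpha^*$ and $\lambda(u,x;L_\alpha^*)$ is infinite, contrary to the goodness of $L_\alpha^*$.
\end{proof}

\section{An open problem}

In our proofs an edge is reversed for a second time only through Lemma~\ref{limit}. This cannot be avoided in Theorem~\ref{full}: if $u$ and $v$ are joined by infinitely many edges in each direction, then reversing edge-disjoint cycles preserves this property. For Theorem~\ref{main}, our method leaves the following question undecided.

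\begin{ques}[{\cite[Question 9.1]{EJS}}]
Can the dichromatic number of every digraph be reduced to at most two by reversing a family of pairwise edge-disjoint cycles?
\end{ques}

\end{document}
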